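# The pro-ℓ Grothendieck conjecture for genus zero curves over all finitely generated fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a finitely generated field, possibly finite, and let $\ell$ be a single prime different from its characteristic. We prove that a hyperbolic curve of genus zero over $k$ is determined, up to Frobenius twist, by its geometrically pro-$\ell$, 3-step solvable fundamental group. Two steps suffice in characteristic zero and for non-isotrivial curves. Over finite fields this answers the genus zero case of a question of Saïdi and Tamagawa. The main new ingredient recovers a cross-ratio from the $p$-adic unit roots of cyclic covers of $\ell$-power degree, using Dedekind sums and Siegel units.

## 1. Introduction

Throughout, $k$ is finitely generated over its prime field, $p\ge 0$ is its characteristic, $\ell\ne p$ is a prime, and $\chi$ is the $\ell$-adic cyclotomic character. A *curve* is $U=X\setminus E$, with $X$ a smooth proper geometrically connected curve and $E$ finite étale over $k$. Its *cusps* are the points of $E(k^{\rm sep})$, and $r$ is their number. If $p>0$, then $U(n)$ is the $n$-th Frobenius twist. If $p=0$, we put $U(n)=U$.

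Let $\Delta=\Delta(U)$ be the maximal **pro-$\ell$** quotient of $\pi_1(U_{k^{\rm sep}})$, with closed derived series $\Delta^{[m]}$. Put $\Delta^m=\Delta/\Delta^{[m]}$ and $\Delta^\infty=\Delta$. The corresponding quotient of $\pi_1(U)$ is an extension
$$1\to\Delta^m\to\Pi^m(U)\to G_k\to1 .$$

### Previous results

* In characteristic zero, Nakamura proved the Grothendieck conjecture in genus zero [N2], and a 2-step solvable version over certain number fields [N1]. Mochizuki [Mo, Theorem A′] proved a pro-$\ell$ version in every genus for $m\ge5$.
* In characteristic $p$, Tamagawa [Ta] and Stix [St] used the tame fundamental group. Over finite fields, Saïdi and Tamagawa reduced this to the prime-to-$p$ quotient [ST1], and then to pro-$\Sigma$ quotients for certain large infinite sets of primes $\Sigma$ [ST2]. They record the case of a single prime, for Frobenius-preserving isomorphisms, as open [ST2, Remark 0.3(ii)].
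* Yamaguchi [Y1] proved that the 3-step solvable prime-to-$p$ quotient determines a genus zero curve up to Frobenius twist. For $p>0$ he assumes that *every* set of four cusps is non-isotrivial.
* Later, Yamaguchi [Y2] reached two steps in genus zero for $r\ge5$. He uses the tame group in characteristic zero and for non-isotrivial curves, and the prime-to-$p$ group over finite fields. He also treats $r=3$, and leaves $r=4$ open.

There is also a very recent preprint [MG] on metabelian quotients. I have not had access to its text, so I cannot say whether it overlaps with what follows.

### New results

The cross-ratio of four distinct points of a genus zero curve is $[x_1,x_2,x_3,x_4]=f(x_4)/f(x_3)$, where $\operatorname{div}f=x_1-x_2$. Call a hyperbolic curve of genus zero *isotrivial* if $p>0$ and all cross-ratios of its cusps lie in $\overline{\mathbb F}_p$. Every such curve over a finite field is isotrivial.

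**Theorem A.** *Let $U_1$ be a hyperbolic curve of genus zero over $k$, and let $U_2$ be any curve over $k$. Put $m=3$ if $U_1$ is isotrivial, and $m=2$ otherwise. Then*
$$\Pi^m(U_1)\cong_{G_k}\Pi^m(U_2)\iff U_1(n_1)\cong_k U_2(n_2)\ \text{ for some }n_1,n_2\ge0 .$$

Compared with [Y1], this uses one prime instead of all primes different from $p$, and it has no non-isotriviality hypothesis. It also lowers $m$ from 3 to 2 in all cases of [Y1] with $r\geq4$.

We prove a more precise statement. For $U$ hyperbolic of genus zero, $H=\Delta^1$ has one generator $e_x$ for each cusp $x$, subject to the single relation $\sum e_x=0$. Here $e_x$ is the image of a fixed generator of $\mathbb Z_\ell(1)$ under the inertia map at $x$.

**Theorem B.** *In the setting of Theorem A, let $\alpha:\Pi^m(U_1)\to\Pi^m(U_2)$ be an isomorphism over $G_k$. Then $U_2$ has genus zero, and $\alpha(e_x)=u\,e_{\varphi(x)}$ for a unique $u\in\mathbb Z_\ell^\times$ and a unique bijection $\varphi$ of cusps, which is $G_k$-equivariant. Write $w$ for the cross-ratio of any four cusps and $w'$ for that of their images under $\varphi$.*

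1. *If $p=0$, then $u=1$ and always $w'=w$.*
2. *If $p>0$ and $U_1$ is not isotrivial, there is $n\in\mathbb Z$ such that $u=p^n$ and always $w'=w^{p^n}$.*
3. *If $U_1$ is isotrivial, there is $\tau\in G_{\mathbb F_p}$ such that $u=\chi(\tau)$ and always $w'=\tau(w)$.*

Call an outer isomorphism $\Delta(U_1)\to\Delta(U_2)$ *geometric* if it is induced by relative Frobenius maps and a $k$-isomorphism $U_1(n_1)\cong U_2(n_2)$. The next theorem is the strong form of the pro-$\ell$ conjecture in genus zero. Its case $p=0$ is contained in [Mo].

**Theorem C.** *Let $U_1$ be hyperbolic of genus zero, and let $\alpha:\Pi^\infty(U_1)\to\Pi^\infty(U_2)$ be an isomorphism over $G_k$. If $U_1$ is not isotrivial, the induced outer isomorphism $\Delta(U_1)\to\Delta(U_2)$ is geometric. If $U_1$ is isotrivial, it is a limit of geometric ones.*

Limits must be allowed, because profinite powers of Frobenius occur. We also complete [Y2].

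**Theorem D.** *If $\Delta$ is replaced by the maximal prime-to-$p$ quotient of $\pi_1(U_{k^{\rm sep}})$, then Theorem A holds with $m=2$ in all cases, including $r=4$.*

Finally, three steps are necessary in Theorem B(3).

**Proposition E.** *Let $\ell$ be odd, let $p$ have even order modulo $\ell$, and let $U=\mathbb P^1_{\mathbb F_p}\setminus\{0,1,\infty\}$. For every $u\in\mathbb Z_\ell^\times$, some automorphism of $\Pi^2(U)$ over $G_{\mathbb F_p}$ acts on $H$ by $u$. So Theorem B(3) fails for $m=2$: take $(\ell,p,u)=(5,19,2)$.*

I do not know whether the weaker Theorem A holds with $m=2$ for isotrivial curves.

Sections 2 and 3 prove Theorem B(1) and B(2) by Kummer theory. Over a finite field, Kummer theory sees only the $\ell$-primary part of a cross-ratio. Sections 4–6 recover the rest by $p$-adic methods; they use no fundamental groups and have their own notation. Section 7 proves Theorem B(3), and Section 8 proves the remaining statements.

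## 2. Cusps and Kummer classes

In this section $U_1$ is hyperbolic of genus zero, $m\ge2$, and $\alpha:\Pi^m(U_1)\to\Pi^m(U_2)$ is an isomorphism over $G_k$. We also write $\alpha$ for the maps it induces.

### Jacobians of covers

Let $\mathcal N\subset\Delta$ be an open subgroup containing $\Delta^{[m-1]}$, and let $Y$ be the smooth compactification of the corresponding cover. Then $\mathcal N^{\rm ab}$ is a subquotient of $\Delta^m$, and there is an exact sequence
$$0\to W(\mathcal N)\to\mathcal N^{\rm ab}\to T_\ell\operatorname{Jac}(Y)\to0, \tag{2.1}$$
where $W(\mathcal N)$ is generated by inertia elements.

Small open subgroups of $\Pi^m$ act on $W(\mathcal N)$ by $\chi$. By Weil's theorem, after specializing to a finite field, no open subgroup acts by $\chi$ on a nonzero vector of the Tate module. So $W(\mathcal N)$ is the set of elements on which some open subgroup acts by $\chi$, and therefore $\alpha$ preserves (2.1). In particular, covers that correspond under $\alpha$ have isomorphic Tate modules, as Galois modules over a finite extension of $k$. Taking $\mathcal N=\Delta$ shows that $U_2$ has genus zero and the same number $r\geq 3$ of cusps.

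For a character $\psi\ne1$ of $H$ of finite order, with values in $\overline{\mathbb Q}_\ell^\times$, let $V(\psi)$ be the $\psi$-part of $T_\ell\operatorname{Jac}(Y)\otimes\overline{\mathbb Q}_\ell$ for the cyclic cover defined by $\psi$. The Euler characteristic formula gives
$$\dim V(\psi)=\#\{x:\psi(e_x)\ne1\}-2. \tag{2.2}$$

**Lemma 2.1.** *There are unique $u$ and $\varphi$ with $\alpha(e_x)=u\,e_{\varphi(x)}$, and $\varphi$ is $G_k$-equivariant.*

*Proof.* By (2.2), $\alpha$ preserves the union of the annihilators $e_x^\perp\cong(\mathbb Q_\ell/\mathbb Z_\ell)^{r-2}$ in the character group. A divisible group is not a finite union of proper subgroups. Hence $\alpha$ matches the subgroups $e_x^\perp$ on the two sides, and so it matches the pairwise distinct lines $\mathbb Z_\ell e_x$. Write $\alpha(e_x)=u_xe_{\varphi(x)}$. The relation $\sum e_x=0$ forces all $u_x$ to be equal. Equivariance follows from $g(e_x)=\chi(g)e_{gx}$. ∎

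Fix a finite separable extension $K/k$ over which all cusps of both curves are rational.

### Inertia groups in $\Delta^2$

Put $\Lambda=\mathbb Z_\ell[[H]]$, and write $\bar\gamma\in\Lambda$ for the image of $\gamma\in\Delta$. Given a basis $\sigma_1,\dots,\sigma_{r-1}$ of $\Delta$, let $\mathcal A$ be the free $\Lambda$-module on symbols $d\sigma_i$. Fox calculus gives a continuous map $d:\Delta^2\to\mathcal A$ and a linear map $\partial:\mathcal A\to\Lambda$ with
$$d(\gamma\gamma')=d\gamma+\bar\gamma\,d\gamma',\qquad \partial d\gamma=\bar\gamma-1 .$$
The Blanchfield–Lyndon theorem says that $d$ identifies $\Delta^{[1]}/\Delta^{[2]}$ with $\ker\partial$; see [Y1, §1.1]. In particular, $d$ is injective. Automorphisms of $\Delta$ act semilinearly on $\mathcal A$, compatibly with $d$. We will use
$$d(\gamma z\gamma^{-1})=\bar\gamma\,dz+(1-\bar z)\,d\gamma. \tag{2.3}$$

Let $\widetilde U_i$ be the pro-cover with group $\Pi^2(U_i)$.

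**Lemma 2.2.** *There is an $\alpha$-equivariant bijection $\tilde\varphi$ from the cusps of $\widetilde U_1$ to those of $\widetilde U_2$, lifting $\varphi$. Thus $\alpha$ preserves cuspidal inertia and decomposition groups in $\Pi^2$.*

*Proof.* Fix a cusp $x$ of $U_1$. Let $\sigma=\sigma_1\in\Delta(U_2)$ be an inertia generator with image $e_{\varphi(x)}$, taken as a member of a basis. Let $z\in\Delta^2(U_2)$ be the image under $\alpha$ of a generator of an inertia group over $x$, chosen so that $\bar z=\bar\sigma$. We show that $z$ is conjugate to $\sigma$.

Put $\bar\Lambda=\Lambda/(\bar\sigma-1)$. This is a power series ring over $\mathbb Z_\ell$; let $J$ be its augmentation ideal.

Let $\psi$ be a character of finite order that is trivial on $\sigma$ and nontrivial on every other $e_y$. Let $\mathcal N\subset\Delta(U_2)$ be its kernel. Then $d$ induces a homomorphism $\mathcal N^{\rm ab}\to\mathcal A\otimes_\psi\overline{\mathbb Q}_\ell$. It kills inertia elements over $y\ne\varphi(x)$, because the sum of the powers of a nontrivial root of unity vanishes. By (2.3), it therefore maps $W(\mathcal N)$ into the line spanned by $d\sigma$. The class of $z$ lies in $W(\mathcal N)$, since $\alpha$ preserves (2.1).

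Consequently, for $i\ge2$, the coefficient of $d\sigma_i$ in $dz$, multiplied by $\prod_{y\ne\varphi(x)}(\bar e_y-1)$, vanishes at every character of finite order of $H/\langle\sigma\rangle$. Since $\bar\Lambda$ is a domain, this coefficient is zero in $\bar\Lambda$. Hence
$$dz\equiv c\,d\sigma\pmod{(\bar\sigma-1)\mathcal A}\qquad\text{with } c\in1+J .$$
We have $J/J^2\cong H/\langle\sigma\rangle$. By (2.3), we may conjugate $z$ so that $c\in1+J^2$.

Choose $g\in\Pi^2(U_{2,K})$ in the decomposition group containing $\sigma$, with $q=\chi(g)$ of infinite order. Then $g\sigma g^{-1}=\sigma^q$. Since $\alpha^{-1}(z)$ is an inertia generator, there is $\delta\in\Delta^2$ with $(\delta g)z(\delta g)^{-1}=z^q$. Applying $d$ modulo $\bar\sigma-1$ gives $c=\bar\delta\,g(c)$. Reducing modulo $J^2$ gives $\bar\delta=1$ in $\bar\Lambda$. As $g$ acts on the torsion-free module $J^n/J^{n+1}$ by $q^n$, we get $c=1$.

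So $d\sigma-dz=(\bar\sigma-1)a$ for some $a\in\mathcal A$. Applying $\partial$ gives $\partial a=0$, so $a=d\gamma$ with $\gamma\in\Delta^{[1]}/\Delta^{[2]}$. By (2.3), $z=\gamma\sigma\gamma^{-1}$. The same argument applies to $\alpha^{-1}$, so $\alpha$ induces a bijection of inertia groups.

It remains to see that a cusp of $\widetilde U_i$ is determined by its inertia group. Inertia groups over distinct cusps of $U_i$ have distinct images in $H$. So it suffices to show that $\langle\sigma\rangle$ is its own normalizer in $\Delta^2$. An element $\gamma$ of the normalizer centralizes $\sigma$, because $\langle\sigma\rangle$ injects into $H$. Reducing (2.3) modulo $\bar\sigma-1$ gives $\bar\gamma\in\langle\bar\sigma\rangle$. After multiplying $\gamma$ by a power of $\sigma$, we have $\bar\gamma=1$. Then (2.3) gives $d\gamma=0$, so $\gamma=1$. ∎

### Kummer classes

Choose any three cusps of $U_1$. Take coordinates $t_1,t_2$ over $K$ in which these cusps, and their images under $\varphi$, are $0,\infty,1$. For a power $N$ of $\ell$, put
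$$E_{i,N}=\{s\in\mathbb P^1(k^{\rm sep}):s^N\in E_i\},\qquad U_{i,N}=\mathbb P^1_K\setminus E_{i,N}.$$

Fix cusps of $\widetilde U_1$ and $\widetilde U_2$ over $1$ that correspond under $\tilde\varphi$. Realize $U_{i,N}$ as the subcover generated by the root $t_i^{1/N}$ with value $1$ at the chosen cusp. Its group in $\Pi^2(U_{i,K})$ is generated by the decomposition group of that cusp and the kernel of the character $\Delta^2\to\mathbb Z/N$ sending $e_0,e_\infty$ to $1,-1$ and all other $e_x$ to $0$.

These groups correspond under $\alpha$. So $\tilde\varphi$ induces a bijection $\varphi_N:E_{1,N}\to E_{2,N}$ that fixes $0,\infty,1$ and satisfies
$$\varphi_N(s)^N=\varphi(s^N),\qquad \varphi_N(\zeta s)=\zeta^u\varphi_N(s)\quad(\zeta\in\mu_N).$$
On every inertia group $\mathbb Z_\ell(1)$ of $U_{1,N}$, the map $\alpha$ is multiplication by $u$.

The next lemma is a form of Nakamura's rigidity invariant [N2].

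**Lemma 2.3.** *Let $w$ be the cross-ratio of four points of $E_{1,N}$, and $w'$ that of their images under $\varphi_N$. Let $L/K$ be a finite separable extension over which all points of both sets $E_{i,N}$ are rational, and let $\kappa:L^\times\to H^1(L,\mathbb Z_\ell(1))$ be the Kummer map. Then $\kappa(w')=u\,\kappa(w)$.*

*Proof.* Let the points be $x_1,\dots,x_4$. Take functions $f,f'$ over $L$ with divisors $x_1-x_2$ and $\varphi_N(x_1)-\varphi_N(x_2)$. Since $\Delta(U_{i,N})\supset\Delta^{[1]}$, their Kummer classes are defined on the open subgroups of $\Pi^2(U_i)$ corresponding to $(U_{i,N})_L$. The class $\alpha^*\kappa(f')-u\kappa(f)$ vanishes on all inertia groups. These generate the geometric subgroup, so the class comes from $H^1(L,\mathbb Z_\ell(1))$. Restrict it to decomposition groups at $x_4$ and at $x_3$, and subtract. ∎

For a finitely generated field $L$, the group $L^\times$ modulo torsion is free abelian. Since $H^1(L,\mathbb Z_\ell(1))$ is the $\ell$-adic completion of $L^\times$, Lemma 2.3 has the following consequence.

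**Corollary 2.4.** *The element $w$ is a root of unity if and only if $w'$ is. If neither is, then $u=a/b$ is rational and $w'^{\,b}/w^a$ is a root of unity.*

## 3. Proof of Theorem B(1) and B(2)

**Characteristic zero.** Take $N\ge3$ and a primitive $N$-th root of unity $\zeta$. For $w=[1,\infty,0,\zeta]=1-\zeta$ we have $w'=1-\zeta^u$. Both have norm $\ell$ from $\mathbb Q(\zeta)$ to $\mathbb Q$. So Corollary 2.4 gives $u=1$.

Embed $k^{\rm sep}$ in $\mathbb C$, and let $s\in E_{1,N}\setminus(\mu_N\cup\{0,\infty\})$. Applying Corollary 2.4 to $[\xi,\infty,0,s]$ gives $|\varphi_N(s)-\xi|=|s-\xi|$ for all $\xi\in\mu_N$. A point of the plane is determined by its distances to three non-collinear points. Hence $\varphi_N(s)=s$, and $\varphi$ is the identity in our coordinates. This proves (1).

**Non-isotrivial curves.** Let $w\notin\overline{\mathbb F}_p$ be a cross-ratio of cusps of $U_1$. Then $w'\notin\overline{\mathbb F}_p$. Write $w=y^{p^i}$ and $w'=y'^{\,p^j}$ with $y,y'\in K\setminus K^p$, so that $dy,dy'\ne0$ in $\Omega_{K/\mathbb F_p}$. Write the rational number $up^{i-j}$ as $a/b$ in lowest terms.

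By Corollary 2.4 for the cross-ratios $w$ and $1-w$, both $y'^{\,b}/y^a$ and $(1-y')^b/(1-y)^a$ are roots of unity. Thus
$$b\,\frac{dy'}{y'}=a\,\frac{dy}{y},\qquad b\,\frac{dy'}{1-y'}=a\,\frac{dy}{1-y}.$$
Since $a$ and $b$ are coprime, neither is divisible by $p$. Comparing the equations gives $y'=y$, and then $a=b$. So $u=p^n$ with $n=j-i$, and $w'=w^{p^n}$. The integer $n$ is determined by $u$, so it is the same for all such $w$.

Choose the coordinates so that some cusp $\lambda\neq\infty$ is transcendental over $\mathbb F_p$. Then $\varphi(\lambda)=\lambda^{p^n}$. For any other cusp $x\ne0,1,\infty$, one of the cross-ratios $x$ and $x/\lambda$ is transcendental. In either case $\varphi(x)=x^{p^n}$. This proves (2). ∎

## 4. Unit roots of cyclic covers

From here to the end of Section 7, $p>0$. For $z=(A,B)\in\mathbb Z_p^2$, put
$$P_z(X)=\sum_{j\ge0}\binom Aj\binom BjX^j\in\mathbb Z_p[[X]].$$
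Write $z=\sum_{j\geq 0} p^jd_j$ with digits $d_j\in\{0,\dots,p-1\}^2$. Put
$$Tz=\frac{z-d_0}{p},\qquad \Phi_z(X)=\frac{P_z(X)}{P_{Tz}(X^p)},\qquad D=\prod_{0\le a,b<p}P_{a,b}.$$
Let $\mathcal R\subset\mathbb Z_p[[X]]$ be the $p$-adic completion of $\mathbb Z_p[X,1/D]$. It is stable under $X\mapsto X^p$. Also $1-X\in\mathcal R^\times$, because $P_{p-1,p-1}\equiv(1-X)^{p-1}\pmod p$.

The two lemmas of this section are versions of Dwork's congruences and unit root formula [Dw]; see also [MV] for the constant term viewpoint. We include proofs because we need uniformity in $z$.

**Lemma 4.1.** *Each $\Phi_z$ lies in $\mathcal R^\times$, and $z\mapsto\Phi_z$ is continuous for the $p$-adic topology of $\mathcal R$.*

*Proof.* First let $z\in\mathbb Z_{\ge0}^2$. By Lucas' congruence, $P_z\equiv\prod_jP_{d_j}^{p^j}\pmod p$, so $P_z\in\mathcal R^\times$. Put $F^z(X,t)=(1+Xt)^A(1+t^{-1})^B$. Then $P_z=\operatorname{CT}F^z$, where CT is the constant term in $t$.

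Fix $n\ge1$. Let $\mathcal C$ be the linear operator sending $t^{pi}$ to $t^i$ and all other powers of $t$ to $0$. For $j\ge n$, put
$$\theta_j(y)=\mathcal C\big(F^{p^nd_j}(X^{p^{j-n}},t)\,y\big).$$
These operators preserve the span $V$ of the $t^i$ with $|i|<p^n$. We have $F^{p^jd}(X,t)\equiv F^{p^nd}(X^{p^{j-n}},t^{p^{j-n}})\pmod{p^n}$. Hence, if $s\geq n$ and the digits after $d_s$ vanish,
$$P_z(X)\equiv\operatorname{CT}\theta_s\cdots\theta_n\big(F^{z\bmod p^n}\big)\pmod{p^n}. \tag{4.1}$$
Applying the same formula to $Tz$ and $X^p$, we find
$$P_z(X)\equiv\operatorname{CT}\theta_s\cdots\theta_{n+1}(y),\qquad P_{Tz}(X^p)\equiv\operatorname{CT}\theta_s\cdots\theta_{n+1}(y')\pmod{p^n},$$
where $y,y'\in V$ depend only on $d_0,\dots,d_n$.

Modulo $p$, each $F^{p^nd}$ is a Laurent polynomial in $t^{p^n}$. So modulo $p$, a product of $n$ of the $\theta_j$ factors through $\mathcal C^n$, which has rank one on $V$. It follows that
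$$\textstyle\bigwedge^2(\theta_{j+n-1}\cdots\theta_j)\equiv0\pmod p. \tag{4.2}$$
Therefore $\Theta=\theta_{n+n^2}\cdots\theta_{n+1}$ satisfies $\Theta y\wedge\Theta y'\equiv0\pmod{p^n}$. Take $s$ large, and evaluate the pair of functionals $\operatorname{CT}\theta_s\cdots\theta_{n+n^2+1}$ and $\operatorname{CT}$ on this wedge. We get
$$P_z(X)P_{Tz_0}(X^p)\equiv P_{Tz}(X^p)P_{z_0}(X)\pmod{p^n},\qquad z_0=z\bmod p^{n^2+n+1}.$$
That is, $\Phi_z\equiv\Phi_{z_0}\pmod{p^n}$. So $z\mapsto\Phi_z$ extends continuously from $\mathbb Z_{\geq0}^2$ to $\mathbb Z_p^2$. The extension agrees with the original definition, because each power series coefficient of $\Phi_z$ is continuous in $z$. ∎

Call $w\in\overline{\mathbb F}_p\setminus\{0,1\}$ **regular** if $D(1-w)\ne0$. All but finitely many $w$ are regular. For regular $w\in\mathbb F_q$, let $\lambda=[1-w]$, where $[\,\cdot\,]$ is the Teichmüller lift. Define a continuous function $g_w:\mathbb Z_p^2\to\mathbb Z_p$ by
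$$g_w(z)=\operatorname{Tr}\log\Phi_z(\lambda).$$
Here Tr is the trace from $W(\mathbb F_q)$ to $\mathbb Z_p$, and $\log$ is the $p$-adic logarithm on units, which kills roots of unity.

For $N>1$ prime to $p$ and $a$ prime to $N$, let $Y_{N,a}(w)$ be the smooth proper curve over $\mathbb F_q$ given by
$$y^N=\big(1+(1-w)t\big)\,(1+t^{-1})^a .$$
Geometrically, this is the cyclic cover of degree $N$ with exponents $(1,-1,-a,a)$ at four points with cross-ratio $w$.

For a smooth proper curve $Y$ over $\mathbb F_q$, let $\rho(Y)$ be the logarithm of the product of those Frobenius eigenvalues that are $p$-adic units. For a function $g$ on $\mathbb Z_p^2$, put
$$S(g;N,a)=\sum_{j=1}^{N-1}g\Big(-\Big\{\frac jN\Big\},-\Big\{\frac{aj}N\Big\}\Big),$$
where braces denote the real fractional part.

**Lemma 4.2.** *If $w$ is regular, then $\rho(Y_{N,a}(w))=S(g_w;N,a)$.*

*Proof.* Let $Q=p^e$ be a power of $q$ with $N\mid Q-1$. Fix $x=(\{j/N\},\{aj/N\})$ with $0<j<N$, and put $z_s=(Q^s-1)x$. The digits of $z_s$ are the first $es$ digits of $-x\in\mathbb Z_p^2$, and the latter have period $e$. The Frobenius eigenvalues of the curve over $\mathbb F_Q$ come in pairs $\pi_1,\pi_2$, one pair for each $x$, with
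$$\pi_1^s+\pi_2^s=-\sum_{t\in\mathbb F_{Q^s}^\times}\big[F^{z_s}(1-w,t)\big].$$

Fix $n$, and form the operators $\theta_i$ for the digits of $-x$, with $X=\lambda$. They have period $e$ in $i$. Put $\Theta=\theta_{n+e-1}\cdots\theta_n$. Then $\Theta^s(y)=\mathcal C^{es}(G_sy)$, where
$$G_s(t)=\prod_{i=n}^{n+es-1}F^{p^nd_i}(\lambda^{p^{i-n}},t^{p^{i-n}}).$$
All exponents in $G_s$ have absolute value less than $p^n(Q^s-1)$. So the trace of $\Theta^s$ on $V$ is the sum of the coefficients of $G_s$ at all multiples of $Q^s-1$. Hence
$$(Q^s-1)\operatorname{tr}\Theta^s=\sum_{t\in\mathbb F_{Q^s}^\times}G_s([t])\equiv\sum_{t\in\mathbb F_{Q^s}^\times}\big[F^{z_s}(1-w,t)\big]\pmod{p^n}.$$
The congruence uses $b^{p^n}\equiv[b\bmod p]^{p^n}$ and the periodicity of the digits. Thus $\operatorname{tr}\Theta^s\equiv\pi_1^s+\pi_2^s\pmod{p^n}$ for $s\ge n$.

By (4.2), $\Theta$ has at most one unit eigenvalue, counted with multiplicity. By (4.1), for $s\ge n$ the unit $P_{z_s}(\lambda)$ is congruent modulo $p^n$ to $f(\Theta^{s-n}y_0)$, where the functional $f$ and the vector $y_0$ do not depend on $s$. So $\Theta$ has exactly one unit eigenvalue $\varepsilon$. For large $s$ we obtain
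$$\pi_1^s+\pi_2^s\equiv\varepsilon^s,\qquad P_{z_{s+1}}(\lambda)\equiv\varepsilon P_{z_s}(\lambda)\pmod{p^n}.$$
Take $s=i!$ and then $s=i!+1$, with $i$ large. We see that exactly one of $\pi_1,\pi_2$ is a unit, say $\pi$, and that $\pi\equiv\varepsilon\pmod{p^n}$.

Now $n$ was arbitrary, $T^ez_{s+1}=z_s$, and $z_s\to-x$. So Lemma 4.1 gives
$$\pi=\lim_{s\to\infty}\frac{P_{z_{s+1}}(\lambda)}{P_{z_s}(\lambda)}=\prod_{i=0}^{e-1}\Phi_{T^i(-x)}(\lambda^{p^i}).$$
The map $T$ permutes the $N-1$ points $-x$. Take logarithms, sum over $x$, and divide by $[\mathbb F_Q:\mathbb F_q]$. ∎

## 5. A rigidity theorem for sums over $\ell$-power torsion points

Let $g:\mathbb Z_p^2\to\mathbb Z_p$ be continuous, and put
$$h(A,B)=g(A,B)-g(A-1,B)-g(A,B-1)+g(A-1,B-1).$$
Call a vector *primitive* if it is nonzero modulo $p$. If $h(0)=0$, the series
$$I_g(z)=\sum_{i\ge0}\big(h(p^iz)+h(-p^iz)\big)$$
converges. Put $\nu=v_p(\log\ell)$, a positive integer.

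**Theorem 5.1.** *Suppose that $h(0)=0$, and that $S(g;N,a)=0$ for every power $N>1$ of $\ell$ and every $a$ prime to $\ell$. Then $I_g(A+p^\nu B,B)=I_g(A,B)$ for all primitive $(A,B)\in\mathbb Z_p^2$.*

We will interpret the sums $S$ as periods of a modular unit. Their vanishing makes a related unit a high $p$-power in a modular function field, and this constrains its exponents. That last step follows the method of Kubert and Lang [KL, Chapter 4], and uses the following lemma.

**Lemma 5.2.** *Let $M=p^f$ with $f\ge1$, and let $\zeta$ be a primitive $M$-th root of unity. Let $\epsilon$ be a $\mathbb Q_p$-valued function on the primitive row vectors of $(\mathbb Z/M)^2$, extended by zero. Suppose that for every $\gamma\in SL_2(\mathbb Z)$ the series*
$$G_\gamma(y)=\prod_{n\ge1}\ \prod_{j\bmod M}(1-\zeta^jy^n)^{\epsilon((n,j)\gamma)}$$
*lies in $\mathbb Z_p[\zeta][[y]]$. Then $\epsilon$ is constant modulo $\mathbb Z_p$ on primitive vectors.*

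*Proof.* The coefficient of $y$ shows that $\sum_j\epsilon((1,j)\gamma)\zeta^j\in\mathbb Z_p[\zeta]$. The linear relations among the $\zeta^j$ are generated by the sums over cosets of $(M/p)\mathbb Z/M\mathbb Z$. So $\epsilon((1,j)\gamma)\bmod\mathbb Z_p$ depends only on $j\bmod M/p$. Varying $\gamma$, we get
$$\epsilon\big(c+(M/p)c'\big)\equiv\epsilon(c)\pmod{\mathbb Z_p}$$
whenever $c,c'$ are independent modulo $p$. If $M=p$, this proves the lemma.

If $M>p$, it shows that $\epsilon\bmod\mathbb Z_p$ factors through $(\mathbb Z/(M/p))^2$, because the vectors independent of $c$ generate $\mathbb F_p^2$. Changing exponents by elements of $\mathbb Z_p$ preserves integrality, so we may assume that $\epsilon$ itself factors in this way. Since $\prod_{\xi^p=1}(1-\xi Y)=1-Y^p$, the series $G_\gamma$ is then the corresponding series of level $M/p$ in the variable $y^p$. Conclude by induction. ∎

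*Proof of Theorem 5.1.* Fix $e\ge1$. We prove the identity modulo $p^e$. For rational numbers, $\equiv$ without a modulus means congruence modulo $p^e\mathbb Z_{(p)}$.

Choose $M=p^f>1$ such that $g\bmod p^e$ factors through $(\mathbb Z/M)^2$. Replace $g$ by an integer-valued function on $(\mathbb Z/M)^2$ congruent to it modulo $p^e$. By adjusting $g(0)$ by a multiple of $p^e$, we keep $h(0)=0$. The hypothesis becomes $S(g;N,a)\equiv0$. Put $K=e+3f+2$.

**Step 1: Dedekind sums.** Let $(\!(x)\!)=\{x\}-\frac12$ for $x\notin\mathbb Z$, and $(\!(x)\!)=0$ for $x\in\mathbb Z$. For a function $b$ on $\mathbb Z/M$ with mean $\bar b$, and real $x\notin M^{-1}\mathbb Z$,
$$b(\lfloor Mx\rfloor)=\bar b-\sum_{c\bmod M}\big(b(c)-b(c-1)\big)\,(\!(x-c/M)\!).$$
Indeed, both sides are step functions with the same jumps and the same mean. Applying this in both variables gives
$$g(\lfloor Mx_1\rfloor,\lfloor Mx_2\rfloor)=\sum_ch(c)\,(\!(x_1-\tfrac{c_1}M)\!)(\!(x_2-\tfrac{c_2}M)\!)+g_1(\lfloor Mx_1\rfloor)+g_2(\lfloor Mx_2\rfloor)$$
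for certain functions $g_1,g_2:\mathbb Z/M\to M^{-2}\mathbb Z$.

Let $N>1$ be a power of $\ell$ with $N\equiv1\pmod{p^K}$. Sum the last identity over $(x_1,x_2)=(j/N,aj/N)$ for $0<j<N$. For $x\in\mathbb Z_{(p)}$ we have $\lfloor Mx\rfloor\equiv-\{Mx\}\pmod M$, so the left side sums to $S(g;N,a)$. Each $\lfloor Mx_i\rfloor$ takes each value modulo $M$ exactly $(N-1)/M$ times, so the terms $g_1,g_2$ contribute $0$ modulo $p^e$. Therefore
$$\sum_ch(c)\,s_c(N,a)\equiv0,\qquad\text{where}\quad s_c(N,a)=\sum_{j=1}^{N-1}(\!(\tfrac jN-\tfrac{c_1}M)\!)(\!(\tfrac{aj}N-\tfrac{c_2}M)\!). \tag{5.1}$$

**Step 2: Siegel functions.** Let $\omega$ lie in the upper half-plane, and put $y=e^{2\pi i\omega/M}$ and $\zeta=e^{2\pi i/M}$. For $0\ne c\in(\mathbb Z/M)^2$, put
$$L_c(\omega)=\pi i\,B_2(\{c_1/M\})\,\omega+\sum_\pm\ \sum_{\substack{n>0\\ n\equiv\pm c_1\ (M)}}\log(1-\zeta^{\pm c_2}y^n),$$
where $B_2$ is the second Bernoulli polynomial and the logarithm is the principal one. Up to a nonzero constant, $\exp L_c$ is the Siegel function $\mathbf g_{c/M}$. These functions satisfy $\mathbf g_{c/M}^{12M}(\gamma\omega)=\mathbf g_{c\gamma/M}^{12M}(\omega)$ for $\gamma\in SL_2(\mathbb Z)$ [KL, Chapter 2, §1].

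So $L_c(\gamma\omega)-L_{c\gamma}(\omega)$ is a constant. Let $2\pi\Psi_c(\gamma)$ be its imaginary part. Then
$$\Psi_c(\gamma\gamma')=\Psi_c(\gamma)+\Psi_{c\gamma}(\gamma'). \tag{5.2}$$
On the principal congruence subgroup $\Gamma(M)$, the constant equals $2\pi i\Psi_c(\gamma)$, and $\Psi_c$ is a homomorphism to $\frac1{12M}\mathbb Z$. In particular,
$$\Psi_c\equiv0\ \text{ on }p^{K-f}\text{-th powers of elements of }\Gamma(M). \tag{5.3}$$

For $\gamma=\begin{pmatrix}a&b\\N&d\end{pmatrix}$ with $N>0$, there is the classical formula
$$\Psi_c(\gamma)=\frac a{2N}B_2(\{\tfrac{c_1}M\})+\frac d{2N}B_2(\{\tfrac{(c\gamma)_1}M\})-\sum_{\substack{n\bmod MN\\n\equiv c_1\ (M)}}(\!(\tfrac n{MN})\!)(\!(\tfrac{c_2}M+\tfrac{an}{MN})\!). \tag{5.4}$$
To verify it, put $\omega=-d/N+i/(N^2\delta)$, so that $\gamma\omega=a/N+i\delta$, and let $\delta\to0^+$. The linear terms give the two Bernoulli terms, and the series in $L_{c\gamma}(\omega)$ tends to $0$. The series in $L_c(\gamma\omega)$ has imaginary part
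$$\sum_{0\neq n\equiv c_1\ (M)}\operatorname{sgn}(n)\,f_{\vartheta_n}(|n|\delta),\qquad \vartheta_n=\frac{c_2}M+\frac{an}{MN},\quad f_\vartheta(s)=\arg\big(1-e^{2\pi i\vartheta-2\pi s/M}\big).$$
Each $f_\vartheta$ extends smoothly to $s\ge0$, has exponentially decaying derivatives, and has $f_\vartheta(0)=\pi(\!(\vartheta)\!)$. Within one class $n$ modulo $MN$, pair the positive and negative terms. The result is a Riemann sum for $2(\!(n/MN)\!)\int_0^\infty f'_{\vartheta_n}$, which equals $-2\pi(\!(n/MN)\!)(\!(\vartheta_n)\!)$. This proves (5.4).

Put
$$\mathsf U=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\mathsf S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\gamma_0=\mathsf U^{p^\nu}\mathsf S=\begin{pmatrix}0&-1\\1&-p^\nu\end{pmatrix}.$$
Suppose that $\gamma\equiv\gamma_0\pmod{p^K}$. Substituting $n=c_1N-Mj$ shows that the last sum in (5.4) is $(\!(c_1/M)\!)(\!(c_2/M)\!)+s_c(N,a)$. Hence $\Psi_c(\gamma)-\Psi_c(\gamma_0)\equiv-s_c(N,a)$. By (5.1),
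$$\sum_{c\ne0}h(c)\big(\Psi_c(\gamma)-\Psi_c(\gamma_0)\big)\equiv0 \tag{5.5}$$
whenever $\gamma\equiv\gamma_0\pmod{p^K}$ and the lower left entry of $\gamma$ is a power of $\ell$.

**Step 3: removing the condition on $\ell$.** Put
$$\mu(c)=h(c\,\mathsf U^{-p^\nu})-h(c),\qquad\Psi_\mu=\sum_{c\ne0}\mu(c)\Psi_c .$$
We claim that $\Psi_\mu\equiv0$ on all of $\Gamma(p^K)$.

Let $\sigma\in\Gamma(p^K)$ have first row $(a_1,a_2)$. The elements with $v_p(a_1-1)=K$ form the complement of a proper subgroup, so they generate $\Gamma(p^K)$. We may therefore assume $v_p(a_1-1)=K$. Then $a_2\ne0$.

By (5.3), we may multiply $\sigma$ on the right by elementary matrices in $\Gamma(p^K)$. Using Dirichlet's theorem, first add a multiple of $p^Ka_2$ to $a_1$, so that $a_1$ becomes a prime larger than $\ell$. This preserves $v_p(a_1-1)=K$. Then add a multiple of $p^Ka_1$ to $a_2$, so that $a_2=p^Ka_3$ with $a_3>a_1$ a prime and $a_3\equiv-1\pmod{p^2}$.

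Let $n_0=\operatorname{lcm}(p-1,a_1-1,a_3-1)$. Then $v_p(n_0)=K$. So $\ell^{n_0}-1$ has $p$-adic valuation $K+\nu$, and it is divisible by $a_1a_3$. Hence $\ell^{n_0}=1+t_0a_1a_2$ with $v_p(t_0)=\nu$. For $j\ge1$ we have $\ell^{jn_0}=1+ta_1a_2$ with $t\equiv jt_0\pmod{p^K}$. Choose $j$ so that $t\equiv p^\nu\pmod{p^K}$.

The matrix $\gamma=\sigma^{-1}\mathsf U^t\sigma\,\mathsf S$ is congruent to $\gamma_0$ modulo $p^K$. Its lower left entry is $1+ta_1a_2=\ell^{jn_0}$. By (5.2) and (5.3),
$$\Psi_c(\gamma)-\Psi_c(\gamma_0)\equiv\Psi_{c\mathsf U^{p^\nu}}(\sigma)-\Psi_c(\sigma).$$
So (5.5) says that $\Psi_\mu(\sigma)\equiv0$. This proves the claim.

**Step 4: bounded denominators.** The definition of $L_c$ gives the distribution relation $L_c=\sum_{pc'=c}L_{c'}$ for nonzero imprimitive $c$. Therefore
$$\sum_{c\ne0}\mu(c)L_c=\sum_{c\text{ primitive}}\tilde\mu(c)L_c,\qquad\text{where}\quad\tilde\mu(c)=\sum_{i=0}^{f-1}\mu(p^ic).$$
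Let $b$ be the prime-to-$p$ part of $12$. By Step 3, the function
$$\mathcal F=\exp\Big(bp^{-e}\sum_{c\text{ primitive}}\tilde\mu(c)L_c\Big)$$
is invariant under $\Gamma(p^K)$. So are its translates by $SL_2(\mathbb Z)$, since $\Gamma(p^K)$ is normal.

Put $\epsilon(c)=bp^{-e}(\tilde\mu(c)+\tilde\mu(-c))$. In the notation of Lemma 5.2, $\mathcal F(\gamma^{-1}\omega)$ is a constant times $y^\beta G_\gamma(y)$ for some rational $\beta$. Thus $y^\beta G_\gamma$ is a modular function for $\Gamma(p^K)$, holomorphic on the upper half-plane, with coefficients in $\mathbb Q(\zeta)$.

Multiplying it by a large power of the discriminant form gives a cusp form. Spaces of cusp forms of weight at least 2 for $\Gamma(p^K)$ have bases with integer Fourier coefficients [Sh, Theorem 3.52]. Hence $G_\gamma$ has bounded denominators. The Gauss norm is multiplicative on bounded power series over $\mathbb Q_p(\zeta)$, and $G_\gamma^{p^e}$ is integral. So $G_\gamma$ is $p$-integral.

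By Lemma 5.2, $\tilde\mu(c)+\tilde\mu(-c)$ is constant modulo $p^e$ on primitive vectors. This expression equals $I_g(c\,\mathsf U^{-p^\nu})-I_g(c)$, and it vanishes at $c=(1,0)$. So it is always $0$ modulo $p^e$. Since $(A,B)\mathsf U^{p^\nu}=(A+p^\nu B,B)$, the theorem follows. ∎

## 6. Recovering a cross-ratio

**Lemma 6.1.** *Let $w\in\mathbb F_q$ be regular and let $g=g_w$. Then $h(0)=0$, and for every positive integer $b$ prime to $p$,*
$$\lim_{n\to\infty}\frac{I_g(p^nb,b)-I_g(0,b)}{p^n}=-2\operatorname{Tr}\big([w]^b+[w]^{-b}-2\big).$$

*Proof.* For $z=(A,B)$, put
$$R_z=\frac{P_{A,B}\,P_{A-1,B-1}}{P_{A-1,B}\,P_{A,B-1}}.$$
Since $P_{0,B}=1$ and $P_{-1,B}=(1-X)^B$, we have $R_{0,B}=(1-X)^{-1}$. Euler's transformation $P_{A,B}=(1-X)^{1+A+B}P_{-1-A,-1-B}$ gives $R_{-z}=R_z$.

The same quotient formed with $\Phi$ in place of $P$ equals $R_z(X)$ if $z$ is primitive, and $R_z(X)/R_{z/p}(X^p)$ otherwise. So every $R_z$ lies in $\mathcal R^\times$. The trace is invariant under Frobenius, which sends $\lambda$ to $\lambda^p$. Hence $h(0)=0$, and for primitive $z$ the series for $I_g$ telescopes:
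$$I_g(z)=2\lim_{i\to\infty}\operatorname{Tr}\log R_{p^iz}(\lambda). \tag{6.1}$$

Write $P=P_{A,B}$, $P'=P_{A-1,B}$ and $P''=P_{A,B-1}$. Comparing coefficients gives
$$(1-X)P_{A-1,B-1}=P'+P''-P,\qquad A(P-P')=B(P-P'').$$
For $(A,B)=(p^{i+n}b,\,p^ib)$, these identities yield
$$(1-X)R_{A,B}=1-p^n\,\frac{(P-P')^2}{P'P''}. \tag{6.2}$$

Choose $c\geq1$ with $p^c\ge b$, and let $i\ge n>c$. For $1\le j\le B$ we have $v_p(A/j)\ge n-c$. Hence $\binom Aj\equiv0$ and $\binom{A-1}j\equiv(-1)^j$ modulo $p^{n-c}$ for these $j$. At $X=\lambda$ this gives
$$P\equiv P''\equiv1,\qquad P'\equiv(1-\lambda)^{p^ib}\equiv[w]^{p^ib}\pmod{p^{n-c}}.$$
By (6.2),
$$\operatorname{Tr}\log\big((1-\lambda)R_{A,B}(\lambda)\big)\equiv-p^n\operatorname{Tr}\big([w]^b+[w]^{-b}-2\big)\pmod{p^{2n-c}}.$$
Let $i\to\infty$, and apply (6.1) to $(p^nb,b)$ and $(0,b)$. ∎

**Theorem 6.2.** *Let $w,w'\in\overline{\mathbb F}_p$ be regular. Suppose that for every power $N>1$ of $\ell$ and every $a$ prime to $\ell$, the curves $Y_{N,a}(w)$ and $Y_{N,a}(w')$ have the same Frobenius eigenvalues over some finite field, which may depend on $N$ and $a$. Then $w'=\tau(w)^{\pm1}$ for some $\tau\in G_{\mathbb F_p}$.*

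*Proof.* Choose $\mathbb F_q$ containing $w$ and $w'$. The eigenvalues over $\mathbb F_q$ agree up to roots of unity, so the invariants $\rho$ agree. By Lemmas 4.2 and 6.1, Theorem 5.1 applies to $g=g_w-g_{w'}$. Iterating its conclusion gives $I_g(p^nb,b)=I_g(0,b)$ for $n\ge\nu$ and $p\nmid b$. By Lemma 6.1,
$$\operatorname{Tr}\big([w]^b+[w]^{-b}\big)=\operatorname{Tr}\big([w']^b+[w']^{-b}\big)$$
for all positive $b$ prime to $p$. These $b$ represent all classes modulo $q-1$. Both sides are sums of characters of $\mathbb Z/(q-1)$ with values in a field of characteristic zero. Linear independence of characters gives the result. ∎

## 7. Proof of Theorem B(3)

Return to the notation of Section 2, with $U_1$ isotrivial and $m=3$.

**Reduction to a finite field.** By Corollary 2.4, the cusps of both curves lie in $\mathbb P^1(\mathbb F_q)$, where $\mathbb F_q=K\cap\overline{\mathbb F}_p$. Let $U_i^0$ be the resulting models over $\mathbb F_q$. Then
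$$\Pi^3(U_{i,K})=\Pi^3(U_i^0)\times_{G_{\mathbb F_q}}G_K .$$
Pull $\alpha$ back along a section of the surjection $G_K\to G_{\mathbb F_q}\cong\widehat{\mathbb Z}$. This changes neither $u$ nor $\varphi$. So we may assume $K=\mathbb F_q$.

For $x\in\overline{\mathbb F}_p^\times$, write $x=x_\ell\,x^\flat$, where $x_\ell$ has $\ell$-power order and $x^\flat$ has order prime to $\ell$. Let $w,w'$ be corresponding cross-ratios of points of $E_{1,N}$ and $E_{2,N}$. We have two facts.

**(i)** $w'_\ell=w_\ell^{\,u}$. This is Lemma 2.3.

**(ii)** *If $w$ and $w'$ are regular, then $w'=\tau(w)^{\pm1}$ for some $\tau\in G_{\mathbb F_p}$.*

To prove (ii), let $N'>1$ be a power of $\ell$ and let $a$ be prime to $\ell$. Consider the character $\Delta(U_{1,N})\to\mathbb Z/N'$ with values $(1,-1,-a,a)$ on the inertia generators at the four points, and $0$ at the other cusps. Its kernel $\mathcal N$ contains $\Delta(U_1)^{[2]}$ and defines the curve $Y_{N',a}(w)$ over $\overline{\mathbb F}_p$. Since $\alpha$ multiplies all inertia generators by the same unit $u$, the corresponding subgroup for $U_2$ defines $Y_{N',a}(w')$. As $m=3$, the map $\alpha$ preserves (2.1) for $\mathcal N$. So Theorem 6.2 applies.

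In (ii), the sign and the element $\tau$ may depend on the four points. The next lemma removes this dependence.

**Lemma 7.1.** *Let $x_1,x_2$ be cusps of $U_1$ other than $0$ and $\infty$, possibly equal. There is $\tau\in G_{\mathbb F_p}$ with $\chi(\tau)=u$ and $\tau(x_i)=\varphi(x_i)$ for $i=1,2$.*

*Proof.* Let $N$ be a large power of $\ell$ that is congruent to $1$ modulo the prime-to-$\ell$ part of $q-1$. Any solution of $s_i^N=x_i$ has the form $s_i=x_i^\flat\eta_i$, with $\eta_i\in\mu_{\ell^\infty}$ and $\eta_i^N=(x_i)_\ell$. By (i), applied to $[0,\infty,1,s_i]=s_i$ when $s_i\ne1$,
$$s_i':=\varphi_N(s_i)=\varphi(x_i)^\flat\,\eta_i^u .$$
Consider the cross-ratios
$$Z_+(s_1,s_2)=\frac{1-s_1}{1-s_2}=[1,\infty,s_2,s_1],\qquad Z_-(s_1,s_2)=\frac{1-s_1^{-1}}{1-s_2^{-1}}=[1,0,s_2,s_1].$$
Call $(s_1,s_2)$ *admissible* if

* $1,s_1,s_2$ are distinct,
* $\eta_2/\eta_1$ has order at least $N$, and
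* the four numbers $Z_\pm(s_1,s_2)$ and $Z_\pm(s_1',s_2')$ are regular.

Fix $s_1\ne1$. At least $N/2$ values of $s_2$ satisfy the order condition. The other conditions exclude a bounded number of them, because $Z_\pm$ is a Möbius function of its second variable and only finitely many elements are not regular. So there are at least $N^2/2-O(N)$ admissible pairs.

Take an admissible pair. Since $Z_-/Z_+=s_2/s_1$, there is $Z\in\{Z_+,Z_-\}$ such that $Z(s_1,s_2)_\ell$ has order at least $N$. By (ii),
$$Z(s_1',s_2')=\tau\big(Z(s_1,s_2)\big)^\varepsilon$$
for some $\tau$ and some $\varepsilon=\pm1$. Comparing $\ell$-primary parts using (i) gives $\chi(\tau)\equiv\varepsilon u\pmod N$. Thus $\eta_i^{\chi(\tau)-\varepsilon u}\in\mathbb F_q^\times$, and so $\tau(s_i)=c_i\,(s_i')^{\varepsilon}$ with $c_i\in\mathbb F_q^\times$. Therefore $(s_1',s_2')$ solves the equation
$$Z(Y_1,Y_2)=Z(c_1Y_1^\varepsilon,c_2Y_2^\varepsilon)^\varepsilon. \tag{7.1}$$

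The equations (7.1) form a finite list that does not depend on $N$. Each one that is not an identity of rational functions has $O(N)$ solutions in the $N\times N$ grid of pairs $(s_1',s_2')$. So for large $N$, some admissible pair yields an identity.

On $\mathbb G_m^2$, the left side of (7.1) has its zero along $Y_1=1$ and its pole along $Y_2=1$. An identity therefore forces $\varepsilon=1$ and $c_1=c_2=1$. For the corresponding $\tau$ we have $\tau(s_i)=s_i'$. Hence $\tau(x_i)=\varphi(x_i)$ and $\chi(\tau)\equiv u\pmod N$. Let $N\to\infty$ and use the compactness of $G_{\mathbb F_p}$. ∎

For each cusp $x\ne0,\infty$, put
$$C_x=\{\tau\in G_{\mathbb F_p}:\ \chi(\tau)=u,\ \tau(x)=\varphi(x)\}.$$
By Lemma 7.1, these sets are cosets of closed subgroups of $\widehat{\mathbb Z}$, and they meet pairwise. Such a coset is a product, over all primes $v$, of cosets of closed subgroups of $\mathbb Z_v$. Two such cosets in $\mathbb Z_v$ that meet are nested. So all the $C_x$ have a common element $\tau$. It satisfies $\chi(\tau)=u$ and agrees with $\varphi$ on every cusp. This completes the proof of Theorem B. ∎

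## 8. Proofs of the remaining statements

### Proof of Theorem A

The relative Frobenius $U\to U(n)$ is a universal homeomorphism over $k$. It therefore induces an isomorphism of fundamental groups over $G_k$. This proves one implication.

The relative Frobenius also gives a $G_k$-equivariant bijection on cusps, raises cross-ratios to the power $p^n$, and multiplies inertia generators by $p^n$.

Now let $\alpha$ be given, and apply Theorem B. In case (3), choose $n\ge0$ such that $\tau(w)=w^{p^n}$ for the finitely many cross-ratios $w$. In cases (2) and (3), take $n_1,n_2\ge0$ with $n_1-n_2=n$. In all cases, $\varphi$ gives a $G_k$-equivariant bijection between the cusps of $U_1(n_1)$ and $U_2(n_2)$ that preserves cross-ratios. Since $r\ge3$, it extends uniquely to an isomorphism of the compactifications over $k^{\rm sep}$. By uniqueness, this isomorphism is Galois-equivariant, so it descends to $k$. ∎

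### Proof of Theorem C

We use a standard weight argument, as in [N3]. Let $\mathcal I$ be the compact set of outer isomorphisms $\Delta(U_1)\to\Delta(U_2)$ that commute with the outer Galois actions. We claim that an element of $\mathcal I$ is determined by its abelianization.

The graded Lie algebra $\mathfrak L=\bigoplus\mathfrak L_n$ of the lower central series of $\Delta$ is free of rank at least 2 over $\mathbb Z_\ell$. So $\mathfrak L$ and $\mathfrak L/\ell\mathfrak L$ have trivial centre. Let $O_n\subset\operatorname{Out}\Delta$ be the image of the automorphisms that are trivial on the class $n$ nilpotent quotient. Then $\bigcap O_n=1$, and
$$O_n/O_{n+1}\hookrightarrow\operatorname{Hom}(\mathfrak L_1,\mathfrak L_{n+1})/\operatorname{ad}\mathfrak L_n .$$
The target is torsion-free, and $G_K$ acts on it by $\chi^n$, which has infinite order. So $O_1$ has no nontrivial Galois-invariant element. This proves the claim. By compactness, abelianization is a homeomorphism from $\mathcal I$ onto its image.

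In cases (1) and (2) of Theorem B, the geometric isomorphism constructed in the proof of Theorem A has the same abelianization as $\alpha$. In case (3), choose integers $n_j\ge0$ such that the $p^{n_j}$-power maps converge to $\tau$. For large $j$, the same construction gives geometric isomorphisms with $e_x\mapsto p^{n_j}e_{\varphi(x)}$. Since $p^{n_j}\to\chi(\tau)=u$, these converge to $\alpha$ in $\mathcal I$. ∎

### Proof of Theorem D

By Theorem A, we may assume that $U_1$ is isotrivial. For each $\ell\ne p$, Lemma 2.1 gives a unit $u_\ell$ and a $G_k$-equivariant bijection $\varphi_\ell$.

The spaces $V(\psi)$ are now defined for all nontrivial characters of order prime to $p$, using any fixed coefficient prime. By the argument of Section 2, they are preserved by $\alpha$ and satisfy (2.2). Let $\ell\neq\ell'$, and apply (2.2) to a product of two characters of orders $\ell$ and $\ell'$, each ramified exactly at the cusps $x$ and $y$. This gives $\varphi_\ell\{x,y\}=\varphi_{\ell'}\{x,y\}$. Since $r\ge3$, the bijection $\varphi=\varphi_\ell$ does not depend on $\ell$.

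By the descent argument in the proof of Theorem A, it suffices to find $n$ with $w'=w^{p^n}$ for all cross-ratios. As in Section 7, we may work over a finite field $\mathbb F_q$ with $q>2$ and all cusps rational. Let $u\in(\mathbb Z/(q-1))^\times$ be the class determined by the $u_\ell$. By Lemma 2.3 for all $\ell$, we have $w'=w^u$.

Let $a,b\in\mathbb Z/(q-1)$ with $a,b,a+b\ne0$. Let $\psi$ be the character with exponents $(a,b,-a-b)$ at $0,1,\infty$, unramified elsewhere. A Frobenius element acts on the line $V(\psi)$ by a Jacobi sum times a root of unity. With a suitable sign convention for the exponents, Stickelberger's theorem [Wa, §6.2] gives its $p$-adic valuation as
$$\frac{s(a)+s(b)-s(a+b)}{p-1},$$
where $s(a)$ is the sum of the base $p$ digits of the least nonnegative residue of $a$.

Since $\alpha$ preserves these eigenvalues, the valuation is unchanged by $(a,b)\mapsto(ua,ub)$. Also $s(0)=0$, and $s(a)+s(-a)$ is constant for $a\ne0$. Hence $a\mapsto s(ua)-s(a)$ is a homomorphism $\mathbb Z/(q-1)\to\mathbb Z$, and so it is zero. Thus $s(u)=s(1)=1$, which means that $u$ is a power of $p$ modulo $q-1$. ∎

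### Proof of Proposition E

We use Ihara's power series [Ih]. Let $\mathcal G\subset\operatorname{Out}\Delta^2$ be the image of $G_{\mathbb Q}$ for $\mathbb P^1_{\mathbb Q}\setminus\{0,1,\infty\}$. By specialization, the outer Frobenius action for $U$ is an element $F\in\mathcal G$ with $\chi(F)=p$. Let $\mathcal G_1$ be the kernel of the surjection $\chi:\mathcal G\to\mathbb Z_\ell^\times$.

The module $\mathcal M=\Delta^{[1]}/\Delta^{[2]}=\ker\partial$ is free of rank one over $\Lambda\cong\mathbb Z_\ell[[T_1,T_2]]$. An automorphism $\beta$ of $\Delta^2$ that is trivial on $H$ acts on $\mathcal M$ by a unit $f_\beta$ of augmentation $1$. If $f_\beta=1$, then $\beta$ is inner, because $H^1(H,\Lambda)=0$. So $\beta\mapsto f_\beta$ embeds $\mathcal G_1$ in the abelian pro-$\ell$ group of such units modulo $H$.

Let $\beta$ represent an element of $\mathcal G_1$. For $\psi$ ramified at all three cusps, $\beta$ acts on the line $V(\psi)$ by $\psi(f_\beta)$. It preserves the Weil pairing between $V(\psi)$ and $V(\psi^{-1})$. Varying $\psi$ gives $f_\beta f_\beta^*=1$, where $*$ is the involution of $\Lambda$ induced by inversion on $H$. Hence every $c\in\mathcal G$ with $\chi(c)=-1$ acts on $\mathcal G_1$ by inversion.

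Since $p$ has even order modulo $\ell$, the closed subgroup generated by $F$ contains such an element $c$. Let $\mathcal Z$ be its centralizer in $\mathcal G$. As $\ell$ is odd, $\mathcal Z\cap\mathcal G_1=1$. For any $\gamma\in\mathcal G$, we can write $\gamma c\gamma^{-1}=b^2c=bcb^{-1}$ with $b\in\mathcal G_1$, and then $b^{-1}\gamma\in\mathcal Z$. So $\chi:\mathcal Z\to\mathbb Z_\ell^\times$ is an isomorphism.

In particular $\mathcal Z$ is abelian, and it contains $F$. An outer automorphism of $\Delta^2$ that commutes with $F$ extends to an automorphism of $\Pi^2(U)=\Delta^2\rtimes\widehat{\mathbb Z}$ over $G_{\mathbb F_p}$. Apply this to the element of $\mathcal Z$ with $\chi=u$. ∎
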